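# Synchrony from a single instant, and the Kupka–Smale theorem for networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stewart proved that a synchrony pattern holding rigidly on a time interval along a *strongly hyperbolic* periodic orbit is balanced, and asked for a network Kupka–Smale theorem. Joly and Percie du Sert have since proved that synchrony patterns are generically balanced. We go further in two ways. First, after almost every admissible polynomial perturbation of bounded degree, contact of a fixed finite order at a *single instant* forces balanced synchrony for all time. Second, we determine exactly which networks generically have only hyperbolic equilibria and periodic orbits. All transitive networks do.

## 1. Introduction

### 1.1 Previous results

The Rigidity Conjectures say that persistent synchrony and phase relations of a hyperbolic periodic orbit are forced by the network. The proofs of Golubitsky, Romano and Wang [3, 4] are valid for a broad class of networks. Stewart's main theorem [12, Theorem 9.2] covers all networks under an extra hypothesis: a locally rigid synchrony pattern of a strongly hyperbolic periodic orbit is balanced.

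The best result I know is due to Joly and Percie du Sert [7], following Joly's work on networks without identical nodes [6]. For a Baire-generic admissible vector field, the synchrony patterns of all solutions on time intervals are balanced. This completes the proof of the rigid synchrony and full oscillation conjectures. Removing strong hyperbolicity is therefore not new in itself.

Whether hyperbolicity is generic is a separate question, raised in [12, §§1.6, 6.10]. Positive answers are known for:

- general vector fields (Kupka and Smale; see [10]);
- equivariant vector fields [2];
- strongly connected, self-dependent networks without identical nodes [11];
- two-node cases treated in [12].

Josić and Török [8] observed that two independently oscillating source components prevent hyperbolicity. Stewart suspected that such networks are the only exceptions. I know of no previous answer for general networks with identical nodes, even transitive ones. I have not had access to the full texts of [7] and [11], and no result from either is used below.

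### 1.2 Setting

Fix a finite set of *types*. A type $\tau$ consists of a Euclidean space
$$V_\tau=\mathbb R^{k_0}\times\dots\times\mathbb R^{k_\nu}\qquad(k_i\ge1)$$
and a group $\Gamma_\tau$ of dimension-preserving permutations of the factors that fix factor $0$. Let $\mathcal F$ be the space of families $f=(f_\tau)$ of smooth $\Gamma_\tau$-invariant maps $V_\tau\to\mathbb R^{k_0}$. With the compact-open $C^\infty$ topology it is a separable Fréchet space.

A *network* $\mathcal G$ is a finite set of nodes. Each node $c$ has a type $\tau(c)$, the corresponding node space $P_c=\mathbb R^{k_0}$, and a tuple of *inputs* $(c_0=c,c_1,\dots,c_\nu)$ with $P_{c_i}=\mathbb R^{k_i}$. Put $P=\prod_c P_c$ and $L_cz=(z_{c_0},\dots,z_{c_\nu})$. Each $f\in\mathcal F$ defines the admissible ODE
$$\dot x_c=f_c(x):=f_{\tau(c)}(L_cx).$$
This includes all networks of [12]: take the input classes as types and the vertex groups as $\Gamma_\tau$ [13, Proposition 4.6]. One $f$ defines an ODE on *every* network with the given types. Up to relabelling there are countably many such networks.

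The *view* of $c$ at $z$ is the orbit $\langle z\rangle_c=\Gamma_{\tau(c)}L_cz$, a subset of the disjoint union of the $V_\tau$.

A *colouring* $\bowtie$ is an equivalence relation that relates only nodes with equal node spaces. It is *balanced* if nodes of the same colour have the same type $\tau$, and their tuples of input colours agree up to $\Gamma_\tau$. In that case
$$\Delta=\{z: z_c=z_d\text{ whenever }c\bowtie d\}$$
is invariant under every admissible flow. The *pattern* of a point $z$ is the colouring defined by $z_c=z_d$. We write $\Delta^\circ$ for the open subset of $\Delta$ on which the pattern is exactly $\bowtie$.

*Upstream* is the transitive closure of "is an input of"; it is reflexive. A *component* is a class of mutually upstream nodes, and $\mathcal G$ is *transitive* if it has one component. A set of nodes is *closed* if it contains all inputs of its members. A closed set is itself a network.

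A finite-dimensional subspace $Q\subset\mathcal F$ is a *probe* for $E\subset\mathcal F$ if $E$ meets every translate of $Q$ in a Lebesgue null set. A set is *negligible* if it is covered by countably many closed sets, each having a probe. A property is *typical* if it holds outside a negligible set. A closed set with a probe is nowhere dense. Thus typical properties are both Baire-generic and prevalent in the sense of [5].

### 1.3 New results

For a network with $n$ nodes put
$$N=\dim P,\quad \mu=\max_\tau|\Gamma_\tau|,\quad m=2N+1,\quad \lambda=5n\mu m^2,\quad K=\lambda^{2n}.$$
These constants are not optimised. Call $g\in\mathcal F$ *faithful* on $\mathcal G$ if, for every solution $x$ of $\dot x=g(x)$ and every instant $t_0$:

1. the relation $x_c(t)-x_d(t)=O(|t-t_0|^K)$ is a balanced colouring;
2. the set of nodes with $x_c(t)-x_c(t_0)=O(|t-t_0|^K)$ is closed.

By invariance of $\Delta$, nodes related in (1) are synchronous for all time. The nodes in (2) sit at an equilibrium of a closed subnetwork, so they are constant for all time.

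**Theorem A.** *Let $Q\subset\mathcal F$ be a finite-dimensional subspace containing all polynomial elements of degree at most $4n\mu m$. For every $f\in\mathcal F$, the map $f+q$ is faithful on $\mathcal G$ for almost every $q\in Q$. Faithfulness is typical. If $Q$ consists of polynomials, its unfaithful elements lie in a proper algebraic subset.*

This replaces a time interval by one instant, and Baire genericity by full measure in an explicit finite-dimensional family. It also weakens the rigidity hypothesis of [12], as follows.

**Corollary.** *Let $x$ be a hyperbolic periodic solution of any $f\in\mathcal F$, with minimal period $T$. Take $K$ and $Q$ for the disjoint union of two copies of $\mathcal G$. For small $q\in Q$, let $x^q$ and $T^q$ be the continuations of $x$ and $T$ for $f+q$. Fix nodes $c,d$ and $\theta\in\mathbb R$.*

*Suppose every neighbourhood of $0$ contains a non-null set of $q$ for which $x_c^q(t)-x_d^q(t+\theta T^q)$ vanishes to order $K$ at some instant. Then $c,d$ have the same type $\tau$, and for some $\beta\in\Gamma_\tau$,*
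$$L_cx(t)=\beta L_dx(t+\theta T)\quad\text{for all }t.$$

Periodic solutions are always nonconstant. A node is *steady* if $x_c$ is constant, and *oscillates* otherwise. A periodic solution is *rooted* if some oscillating node, a *root*, is upstream of all oscillating nodes.

**Theorem B.**

*(a) For every $f$, every hyperbolic periodic solution is rooted.*

*(b) For typical $f$, simultaneously on all networks, every equilibrium and every rooted periodic solution is hyperbolic.*

*(c) For the same $f$, let $x$ be rooted with minimal period $T$. If oscillating nodes satisfy $x_d(t)\equiv x_c(t+\theta T)$, then $\theta$ is rational, and the relation persists with the same $\theta$ under all $C^1$-small admissible perturbations.*

Part (a) is essentially the observation of [8]. Part (b) says that it is typically the only obstruction. Hyperbolicity is meant in the whole of $P$, including directions transverse to synchrony subspaces.

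Call two components $A_1,A_2$ *twins* if neither is upstream of the other and some balanced colouring has these properties:

- $A_1$ and $A_2$ use the same set of colours;
- no other node uses these colours;
- the node-space dimensions of these colours, counted once per colour, sum to at least $2$.

**Theorem C.** *If $\mathcal G$ has no twins, then for typical $f$ all equilibria and periodic orbits on $\mathcal G$ are hyperbolic. If $\mathcal G$ has twins, then every $f$ in some nonempty $C^1$-open set has a nonhyperbolic periodic orbit.*

Section 8 transfers the hyperbolicity statements to the $C^r$ topologies. Thus Theorem C classifies the Kupka–Smale networks of [12, §6.10], with "generic" meaning residual. That definition does not include transversality of invariant manifolds, which fails in general because of robust heteroclinic cycles [1].

Transitive networks have no twins. Nor do networks whose nodes all have different types. On the other hand,
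$$\dot x_1=f(x_1),\qquad \dot x_2=g(x_2,x_1),\qquad \dot x_3=g(x_3,x_1),\qquad x_2,x_3\in\mathbb R^2,$$
has twins but only one source component. So the exceptional class differs from the one suspected in [12].

The proofs borrow the induced ODE with a constraint from [12], and doubling and completion of networks from [4]. They follow the classical scheme [10] of first continuing an orbit and then moving its multipliers. The main new steps are the rank estimate in Section 3 and the stabilisation in Lemma 7.

## 2. Two tools

**Lemma 1.** *Given $j$ distinct views, there is a polynomial $p\in\mathcal F$ of degree at most $2j\mu$ with arbitrarily prescribed values on them.*

*Proof.* For one view, of type $\tau$, take the product of $|v-v'|^2$ over all points $v'$ of the other views of type $\tau$. This polynomial in $v$ is invariant, vanishes on those views, and is nonzero on the chosen one. Take linear combinations with vector coefficients. ∎

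We use repeatedly that an $F_\sigma$ subset of $\mathcal F\times\mathbb R^k$ projects to an $F_\sigma$ subset of $\mathcal F$. This holds because projection along a compact factor is a closed map.

Call a map on an open subset of $\mathcal F\times\mathbb R^k$ *smooth* if it is continuous and all its iterated directional derivatives exist and are continuous. Evaluation maps, flows and their derivatives are smooth, by the usual dependence theorems for ODEs.

**Lemma 2.** *Let $\Omega\subset\mathcal F\times\mathbb R^k$ be open, and let $H:\Omega\to\mathbb R^k$ and $R:\Omega\to\mathbb R$ be smooth. Let $\mathcal Z$ be the set of common zeros $(f,z)$ of $H$ and $R$ such that:*

*(a) the total derivative $DH(f,z)$ is onto;*

*(b) along some smooth curve $\varepsilon\mapsto(f+\varepsilon p,z(\varepsilon))$ in $\{H=0\}$ with $z(0)=z$, the function $R$ does not vanish to infinite order at $\varepsilon=0$.*

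*Then the projection of $\mathcal Z$ to $\mathcal F$ is negligible.*

*Proof.* Fix $\zeta\in\mathcal Z$. Choose a finite-dimensional $Q\ni p$ such that $DH(\zeta)$ is onto on $E=Q\times\mathbb R^k$, and put $l=\dim Q$. Choose a basis $e_1,\dots,e_k,e'_1,\dots,e'_l$ of $E$ such that the vectors $DH(\zeta)e_i$ are independent.

Near $\zeta$, the equations $DH\,X_j=0$ determine smooth vector fields $X_j=e'_j-\sum_i\alpha_{ij}e_i$. Near $\zeta$, the set $\{H=0\}$ meets each translate of $E$ in an $l$-manifold framed by the $X_j$.

By (b), some $X_{j_s}\cdots X_{j_1}R$ is nonzero at $\zeta$, and hence on an open neighbourhood $U$. Put $R_0=R$ and $R_i=X_{j_i}R_{i-1}$. At each common zero of $H$ and $R$ in $U$, there is $i<s$ with $R_i=0$ and $X_{j_{i+1}}R_i\ne0$. So in each translate of $E$, these common zeros lie in finitely many manifolds of dimension $l-1$.

The projection of $U\cap\{H=0,R=0\}$ is therefore an $F_\sigma$ set with probe $Q$. Countably many such $U$ cover $\mathcal Z$. ∎

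## 3. Proof of Theorem A

Fix $f$. Suppose $g=f+q$ is unfaithful, as witnessed by a solution $x$ at $t_0=0$.

### Step 1. A gap in the orders of contact

Consider the $2n$ indexed germs $x_c(t)$ and $x_c(0)$, the latter regarded as constant functions. For $j=0,\dots,2n$, agreement modulo $O(t^{\lambda^j})$ is an equivalence relation on them. Each relation refines the previous one, so two consecutive relations coincide. Thus there are $a\ge1$ and $b=\lambda a\le K$ such that agreement modulo $O(t^a)$ implies agreement modulo $O(t^b)$.

Define
$$c\bowtie d\iff x_c-x_d=O(t^b),\qquad Z=\{c:x_c-x_c(0)=O(t^b)\}.$$
The set $Z$ is a union of colour classes. For small $t>0$, the gap gives
$$|x_e(t)-x_{e'}(t)|\gtrsim t^a\quad(e\not\bowtie e',\ P_e=P_{e'}),\qquad |\dot x_e(t)|\gtrsim t^a\quad(e\notin Z).\tag{1}$$
Here and below, the constants in $\gtrsim$ and $\lesssim$ are independent of $t$.

If $\bowtie$ were balanced and $Z$ closed, the defining agreements would be exact. They would then coincide with the agreements of order $K$, and $x$ would not be a witness. So one of the following holds.

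- **I.** The set $Z$ is closed, and two nodes $c\bowtie d$ in $Z$ violate balance.
- **IIa.** Some $d\in Z$ has an input outside $Z$.
- **IIb.** Two nodes $c\bowtie d$ outside $Z$ violate balance.

There are finitely many choices for the case and for $a,\bowtie,Z,c,d$. We fix them and show that the corresponding $q$ form a null set.

In case I, $x_Z(0)$ is an equilibrium of the network $Z$ whose pattern is exactly $\bowtie|_Z$. Work in this network, and choose colour representatives $\mathcal R\ni c$. For $z\in\Delta^\circ$, the views of the nodes in $\mathcal R\cup\{d\}$ are distinct. By Lemma 1,
$$(q,z)\mapsto\big((f+q)_e(z)\big)_{e\in\mathcal R\cup\{d\}}$$
is a submersion from $Q\times\Delta^\circ$ to a space of dimension greater than $\dim\Delta$. Its zero set has dimension less than $\dim Q$, and so has null projection to $Q$.

### Step 2. The induced equation in cases IIa and IIb

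Choose representatives $\mathcal R$ of the colours outside $Z$, with $c\in\mathcal R$ in case IIb. Put $\tau=\tau(d)$, and let $\mathcal R_\tau$ be the set of representatives of type $\tau$. In both cases:

(∗) Some entry of the input tuple of $d$ lies outside $Z$. For each $r\in\mathcal R_\tau$, the colour tuples of $d$ and $r$ lie in different $\Gamma_\tau$-orbits.

For the second assertion, the zeroth entries differ unless we are in case IIb and $r=c$. In that case the assertion is the assumed failure of balance.

Define a linear map $\pi:P\to\Delta$ by $(\pi v)_e=v_r$ if $e\bowtie r\in\mathcal R$, and $(\pi v)_e=0$ if $e\in Z$. For any $(q,z)\in Q\times\Delta$, put $g=f+q$ and let $u$ solve
$$\dot u=\pi g(u),\qquad u(0)=z.$$
Fix a unit vector $\mathbf e\in P_d$. Define
$$h(t)=\mathbf e\cdot\big(g_d(u(t))-\dot u_d(t)\big),\qquad H(q,z)=\big(h(0),h'(0),\dots,h^{(b-2)}(0)\big).$$
The map $H$ is smooth on $Q\times\Delta$.

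Now take $z=x(0)$ for our witness. The curve $\tilde x=z+\pi(x-z)$ satisfies $\tilde x-x=O(t^b)$ and $\dot{\tilde x}=\pi g(\tilde x)+O(t^b)$. Gronwall's inequality gives $u-x=O(t^b)$. Hence $h=O(t^{b-1})$, that is, $H(q,z)=0$.

We claim that $D_qH$ has rank at least $N+1$ at every such pair. Given this, $N+1$ components of $H$ have independent differentials near the pair. All these pairs then lie in countably many submanifolds of dimension
$$\dim Q+\dim\Delta-N-1<\dim Q,$$
so their projection to $Q$ is null.

### Step 3. The rank estimate

Put $\gamma=L_du$. The inequalities (1) hold with $u$ in place of $x$. By (∗),
$$|\dot\gamma(t)|\gtrsim t^a,\qquad |\gamma(t)-\beta L_ru(t)|\gtrsim t^a\quad(r\in\mathcal R_\tau,\ \beta\in\Gamma_\tau).$$
Since $u$ lies in $\Delta$, for each $\beta$ either $\gamma\equiv\beta\gamma$ or $|\gamma(t)-\beta\gamma(t)|\gtrsim t^a$.

For a small fixed $t>0$, define invariant polynomials on $V_\tau$:
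$$\psi(v)=\prod_{r\in\mathcal R_\tau}\prod_{\beta\in\Gamma_\tau}|v-\beta L_ru(t)|^2,\qquad \varphi(v)=\prod_{v'\in\Gamma_\tau\gamma(t)}|v-v'|^2.$$
The second product runs over distinct points. The preceding estimates give
$$\psi(\gamma(t))\gtrsim t^{2an\mu},\qquad \varphi(\gamma(t+s))=\kappa s^2+O(s^3)\quad\text{with }\kappa\gtrsim t^{2a\mu}.$$

For $0\le j\le2N$, let $p_j$ have $\tau$-component $\psi^m\varphi^j\mathbf e$ and all other components zero. Its degree is at most $4n\mu m$, so $p_j\in Q$. Its coefficients stay bounded as $t\to0$.

For $0\le i,j\le2N$, let $A_{ij}$ be the Taylor coefficient of $s^{2i}$ in $(\psi^m\varphi^j)(\gamma(t+s))$. The $m\times m$ matrix $A$ is triangular with bounded entries. Its diagonal entries are $\psi(\gamma(t))^m\kappa^j\gtrsim t^{4an\mu m}$. So for every unit vector $\alpha$,
$$|A\alpha|\gtrsim|\det A|\gtrsim t^{4an\mu m^2}.\tag{2}$$

Write $\delta u$ and $\delta h$ for the derivatives of $u$ and $h$ with respect to $q$ in a direction $p$. They are linear in $p$ and satisfy
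$$\delta\dot u=\pi Dg(u)\,\delta u+\pi p(u),\qquad \delta h=\mathbf e\cdot\big(p_d(u)+Dg_d(u)\,\delta u-\delta\dot u_d\big).\tag{3}$$

Suppose that $D_qH$ has rank at most $N$. The conditions $D_qH\,p=0$ and $\delta u(t)=0$ then amount to at most $2N$ linear equations. So they hold for $p=\sum_j\alpha_jp_j$ with some unit vector $\alpha\in\mathbb R^{2N+1}$.

The factor $\psi^m$ gives $\pi p(u(t+s))=O(s^{2m})$. Since $\delta u(t)=0$, equation (3) shows that $\delta u(t+s)$ and $\delta\dot u(t+s)$ are $O(s^{2m})$. As $2m>4N$, it follows that
$$(A\alpha)_i=\delta h^{(2i)}(t)/(2i)!\qquad(0\le i\le2N).$$

On the other hand, $D_qH\,p=0$ says that the derivatives of $\delta h$ of order at most $b-2$ vanish at $0$. Since $p$ stays in a bounded subset of $Q$, the derivative of order $b-1$ is uniformly bounded near $0$. Taylor's theorem gives
$$|A\alpha|\lesssim t^{b-1-4N}.$$
But $b-1-4N=5an\mu m^2-1-4N>4an\mu m^2$. This contradicts (2) as $t\to0$. The claim, and the first assertion of Theorem A, follow.

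### Step 4. The remaining assertions

The Taylor coefficients of the solution through $z$ depend continuously on $(g,z)$. So the set of pairs $(g,z)$ witnessing unfaithfulness is a finite Boolean combination of closed sets. Its projection is an $F_\sigma$ set with probe $Q$, and hence is negligible.

If $Q$ consists of polynomials, these coefficients are polynomial on $Q\times P$. By the Tarski–Seidenberg theorem, the unfaithful subset of $Q$ is semialgebraic. It is null, by the case $f=0$, so it lies in a proper algebraic subset. ∎

*Proof of the Corollary.* Choose $q_j\to0$ in the given set such that $f+q_j$ is faithful on the doubled network. Apply faithfulness to the solution $\big(x^{q_j}(t),x^{q_j}(t+\theta T^{q_j})\big)$. This gives the conclusion for $x^{q_j}$, with some $\beta_j$. Pass to a subsequence on which $\beta_j$ is constant, and take the limit. ∎

Stewart's theorem also follows, without strong hyperbolicity. A polynomial can be cut off radially far from the orbit. So a locally rigid pattern is the pattern of $x^q$ on an interval for some faithful $f+q$, and is therefore balanced.

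## 4. Tame maps

Call $f$ *tame* if, on every network, it is faithful and has only hyperbolic equilibria.

**Lemma 3.** *Tameness is typical.*

*Proof.* An equilibrium of a faithful map has a balanced pattern. So fix a network and a balanced colouring. On $\mathcal F\times\Delta^\circ$ put
$$H(f,z)=f(z)\in\Delta,\qquad R(f,z)=\prod_{i,j}(\lambda_i+\lambda_j),$$
where the $\lambda_i$ are the eigenvalues of $Df(z)$ on $P$. The function $R$ is polynomial in $Df(z)$ and vanishes at nonhyperbolic equilibria. By Lemma 1, $DH$ is onto.

Given $z$, choose each $p_\tau$ to depend only on $v_0$, and to equal $v_0-z_c$ for $v_0$ near $z_c$ whenever $c$ has type $\tau$. Then $p(z)=0$ and $Dp(z)=I$. So $R(f+\varepsilon p,z)$ is a nonzero polynomial in $\varepsilon$. Apply Lemma 2, and take the countable union over networks and colourings. ∎

Write $(S_\theta w)(t)=w(t+\theta)$. Call a function *flat* at a point if it vanishes there to infinite order. A smooth function is flat at any accumulation point of its zeros.

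Let $f$ be tame, and let $x,x'$ be periodic solutions, possibly on different networks. Faithfulness, applied also to the disjoint union of the networks, gives two facts.

**(T1)** If $S_tx_c-S_sx'_d$ is flat at $0$, then $c,d$ have the same type $\tau$, and $S_tL_cx=\beta S_sL_dx'$ for some $\beta\in\Gamma_\tau$. In particular $S_tx_c=S_sx'_d$.

**(T2)** The steady nodes of $x$ form a closed set. If $c$ oscillates, the zeros of $\dot x_c$ are isolated.

**Lemma 4.** *Suppose $c$ oscillates. For all but countably many $t$, the following holds for every $s$ and $d$:*
$$\langle x(t)\rangle_c=\langle x'(s)\rangle_d\ \Longrightarrow\ S_tx_c=S_sx'_d.$$

*Proof.* By (T2), it suffices to show that a compact interval on which $\dot x_c\neq0$ contains only finitely many exceptions. Suppose not. By periodicity of $x'$, there are a fixed $d$ and counterexamples $(t_j,s_j)\to(t,s)$ with the $t_j$ distinct.

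Equal views give $x_c(t_j)=x'_d(s_j)$. By the ODE they also give $\dot x_c(t_j)=\dot x'_d(s_j)$. Both equalities hold in the limit.

Choose a linear functional $\ell$ with $\ell\dot x_c(t)\ne0$. The equation $\ell x_c=\ell x'_d\circ\rho$, with $\rho(t)=s$, defines a smooth function $\rho$ near $t$. For large $j$ we have $\rho(t_j)=s_j$ and $\rho'(t_j)=1$. So $\rho'-1$ and $x_c-x'_d\circ\rho$ are flat at $t$.

It follows that $S_tx_c-S_sx'_d$ is flat at $0$, and so vanishes identically by (T1). By its local uniqueness, $\rho$ is translation by $s-t$. Thus $S_{t_j}x_c=S_{s_j}x'_d$ for large $j$, a contradiction. ∎

## 5. Perturbations along a rooted orbit

In this section $f$ is tame, and $x$ is a periodic solution with root $r$ and minimal period $T$.

### 5.1 The completed network

Let $W(c)$ be the finite set of functions $x_e$ with $e$ upstream of $c$. By (T1) and induction,
$$S_\theta x_c=x_d\ \Longrightarrow\ S_\theta W(c)=W(d).\tag{4}$$

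The group $\{\theta:S_\theta W(r)=W(r)\}$ contains $T$. It is discrete, because for each of its elements, $|W(r)|!\,\theta$ is a period of the nonconstant function $x_r$. Write this group as $\omega\mathbb Z$, with $\omega>0$ and $T=k\omega$.

**Lemma 5.** *If $c,d$ oscillate and $S_\theta x_c=x_d$, then $\theta\in\omega\mathbb Z$.*

*Proof.* Since $x_r\in W(c)$, (4) gives $S_\theta x_r=x_e$ for some node $e$. This node oscillates, so $S_\theta W(r)=W(e)\supseteq W(r)$. The two outer sets have the same cardinality, so they are equal. ∎

Define a network $\hat{\mathcal G}$ whose nodes are the finitely many distinct *functions* $w=S_{j\omega}x_c$, for $j\in\mathbb Z$ and $c$ a node of $\mathcal G$. Give $w$ the type of $c$ and the inputs $(S_{j\omega}x_{c_i})_i$. By (T1), another representation of $w$ gives the same type, and the same tuple up to $\Gamma_\tau$. So the admissible ODEs on the state space $\hat P$ are well defined.

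Define linear maps $\sigma:\hat P\to\hat P$ and $\iota:\hat P\to P$ by
$$(\sigma z)_w=z_{S_\omega w},\qquad(\iota z)_c=z_{x_c}.$$
By construction, both send solutions to solutions for *every* $g\in\mathcal F$. The curve $y_w(t)=w(t)$ is a solution for $f$, and
$$\iota y=x,\qquad S_\omega y=\sigma y,\qquad\sigma^k=I.$$

### 5.2 Localised perturbations

By (T1), (T2) and Lemma 4, all but countably many $t_0\in(0,\omega)$ have these properties:

- $\dot w(t_0)\ne0$ for every oscillating node $w$;
- distinct nodes $w$ have distinct values at $t_0$;
- if $w$ oscillates and $\langle y(t_0)\rangle_w=\langle y(s)\rangle_{w'}$, then $S_{t_0}w=S_sw'$.

Fix such a $t_0$. Let $\mathcal K$ be the finite set of curves $\gamma=\beta L_wy$, with $\beta\in\Gamma_{\tau(w)}$. It is invariant under $S_\omega$ and under the groups $\Gamma_\tau$. The zeroth entry of $\gamma$ is $\gamma_0=w$. Let $\mathcal K^*$ consist of the curves for which $\gamma_0$ oscillates. The other curves are constant, by (T2).

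For $\gamma\in\mathcal K^*$, $\gamma'\in\mathcal K$ and $s\in[0,\omega]$, we have
$$\gamma'(s)=\gamma(t_0)\ \Longrightarrow\ s=t_0\text{ and }\gamma'=\gamma.\tag{5}$$
Indeed, the third property and Lemma 5 give $s-t_0\in\omega\mathbb Z$, so $s=t_0$. The second property then identifies the two curves entry by entry.

Choose an open interval $J\subset(0,\omega)$ around $t_0$ on which $\dot\gamma(t)\cdot\dot\gamma(t_0)>0$ for all $\gamma\in\mathcal K^*$. Take open balls $B_\gamma$ of a common radius around the points $\gamma(t_0)$, for $\gamma\in\mathcal K^*$. By (5) and compactness, for a small enough radius:

- the balls are disjoint;
- $\gamma'(s)\in B_\gamma$ with $s\in[0,\omega]$ forces $\gamma'=\gamma$ and $s\in J$;
- the equation $\big(\gamma(\vartheta)-v\big)\cdot\dot\gamma(t_0)=0$ defines a smooth function $\vartheta_\gamma:B_\gamma\to J$.

Note that $\vartheta_\gamma(\gamma(s))=s$ whenever $s\in J$ and $\gamma(s)\in B_\gamma$.

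Let $\chi_\gamma$ be translates of one radial cutoff profile, compactly supported in $B_\gamma$ and equal to $1$ near its centre. A *pulse* is a smooth function $\eta\ge0$ of integral $1$, supported in $J$ so close to $t_0$ that each $\chi_\gamma$ equals $1$ near $\gamma(\operatorname{supp}\eta)$.

Given a pulse, and smooth maps $F_w:\mathbb R\times P_w\to P_w$ for the oscillating nodes $w$, put
$$p(v)=\sum_{\gamma\in\mathcal K^*}\chi_\gamma(v)\,\eta(\vartheta_\gamma(v))\,F_{\gamma_0}(\vartheta_\gamma(v),v_0).\tag{6}$$
Each $\beta$ is orthogonal and fixes zeroth entries. So $\chi_{\beta\gamma}(\beta v)=\chi_\gamma(v)$ and $\vartheta_{\beta\gamma}(\beta v)=\vartheta_\gamma(v)$, and therefore $p\in\mathcal F$.

Let $t\in[0,\omega]$ and $\gamma\in\mathcal K$. If $\gamma\in\mathcal K^*$ and $t\in\operatorname{supp}\eta$, then near $\gamma(t)$,
$$p(v)=\eta(\vartheta_\gamma(v))\,F_{\gamma_0}(\vartheta_\gamma(v),v_0).\tag{7}$$
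In all other cases $p$ vanishes near $\gamma(t)$.

### 5.3 Moving the endpoint

Let $\Phi(t,s)$ and $\hat\Phi(t,s)$ be the linearised flows along $x$ and $y$. Let $P_O\subset P$ and $\hat P_O\subset\hat P$ consist of the vectors vanishing at all steady nodes. Since the steady sets are closed, these subspaces are invariant under the linearisation of any admissible map.

**Lemma 6.** *The map $p\mapsto\int_0^\omega\hat\Phi(\omega,t)\,p(y(t))\,dt$ sends $\mathcal F$ onto $\hat P$.*

*Proof.* For $\xi\in\hat P_O$, take $F_w=\xi_w$ in (6). Then $p(y(t))=\eta(t)\xi$ on $[0,\omega]$. For a narrow pulse, the resulting endomorphism of $\hat P_O$ is close to the restriction of $\hat\Phi(\omega,t_0)$, and so is invertible. The image therefore contains $\hat P_O$.

Let $Z$ be the steady set of $y$, and let $G$ be the Jacobian at the equilibrium $y_Z$ of the network $Z$. The steady coordinates of the integral are
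$$G^{-1}(e^{\omega G}-I)\,p_Z(y_Z).$$
The matrix is invertible because $G$ is hyperbolic. Distinct nodes of $Z$ have distinct values, so $p_Z(y_Z)$ is arbitrary by Lemma 1. ∎

### 5.4 Stabilising the orbit

**Lemma 7.** *There is $p\in\mathcal F$, vanishing along $y$ and $x$, such that the monodromy of $f+p$ along $x$, restricted to $P_O$, has $1$ as a simple eigenvalue and all other eigenvalues in the open unit disc.*

*Proof.* In (6) take $F_w(t,v_0)=\alpha\,(w(t)-v_0)$, with $\alpha>0$. By (7), $p$ vanishes on all curves in $\mathcal K$. For $\gamma\in\mathcal K^*$ and $t\in\operatorname{supp}\eta$,
$$Dp(\gamma(t))\,\zeta=\alpha\eta(t)\left(\dot\gamma_0(t)\,\frac{\dot\gamma(t_0)\cdot\zeta}{\dot\gamma(t_0)\cdot\dot\gamma(t)}-\zeta_0\right).$$

Put $t_j=t_0+j\omega$ for $0\le j<k$, and apply this formula to $\gamma=S_{j\omega}L_cx$. For $t\in[0,\omega]$ we obtain
$$Dp(x(t+j\omega))|_{P_O}=\alpha\eta(t)\big(C_j+O(|t-t_0|)\big).\tag{8}$$
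The error term is independent of $\alpha$ and $\eta$. For oscillating $c$,
$$(C_j\xi)_c=-\xi_c+\dot x_c\,\frac{\sum_{i=0}^{\nu}\dot x_{c_i}\cdot\xi_{c_i}}{\sum_{i=0}^{\nu}|\dot x_{c_i}|^2},$$
with all velocities evaluated at $t_j$. By the choice of $t_0$, these velocities are nonzero at every oscillating node.

Decompose $\xi_c=u_c\dot x_c+\xi_c^\perp$, with $u_c\in\mathbb R$ and $\xi_c^\perp\perp\dot x_c$. On the perpendicular parts, $C_j$ acts as $-I$. On $u$ it acts as $\Pi-I$, where
$$\Pi_{cd}=\frac{\#\{i:c_i=d\}\,|\dot x_d|^2}{\sum_i|\dot x_{c_i}|^2}.$$
This is a stochastic matrix indexed by the oscillating nodes. Its entry $\Pi_{cd}$ is positive whenever $d$ is an input of $c$.

The root $r$ has a directed path to every oscillating node. By (T2), all nodes on such a path oscillate. So the stochastic matrix $e^{\Pi-I}$ has a strictly positive column $r$. Consequently it contracts $\max u-\min u$ by a fixed factor less than $1$; this is Doeblin's argument.

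Under the stochastic semigroup $e^{\alpha(\Pi-I)}$, maxima do not increase and minima do not decrease. Hence $e^{\alpha(\Pi-I)}u$ converges to a constant vector as $\alpha\to\infty$. Thus $e^{\alpha C_j}$ converges to a map of rank one.

Fix $\alpha$, and let the support of $\eta$ shrink to $t_0$. The monodromy of $f+p$ on $P_O$ converges to
$$\Phi(T,t_{k-1})\,e^{\alpha C_{k-1}}\cdots\Phi(t_1,t_0)\,e^{\alpha C_0}\,\Phi(t_0,0).\tag{9}$$
To see this, consider the shrinking interval that carries the $j$th pulse. By (8), the coefficient matrix of the variational equation there differs from $\alpha\eta C_j$ by a term tending to zero in $L^1$. The $L^1$ norms stay bounded, so Gronwall's inequality shows that the transition matrix tends to $e^{\alpha C_j}$. Between the pulses, the variational equation is that of $f$.

As $\alpha\to\infty$, the product (9) tends to a map of rank at most one. Choose $\alpha$ large, and then $\eta$ narrow. The monodromy then has at most one eigenvalue of modulus at least $1/2$, counted with multiplicity. It has the eigenvalue $1$, with eigenvector $\dot x(0)\in P_O$. ∎

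This perturbation need not be small. We will use analytic dependence on $\varepsilon$ to pass to small multiples $\varepsilon p$.

## 6. Proof of Theorem B

**(a)** Call a component *active* if it contains an oscillating node. If $x$ is not rooted, there are two active components $A_1,A_2$, each with no other active component upstream of it.

The variational equation is block triangular with respect to the components. All inputs to $A_i$ from outside are steady, so $\dot x_{A_i}$ is a nonzero periodic solution of the corresponding diagonal block. The multiplier $1$ therefore has multiplicity at least two.

**(b)** By Lemma 3, it suffices to show that the tame maps with a nonhyperbolic rooted solution form a negligible set. Let $f$ be such a map, let $x$ be the solution, and apply Section 5.

Since $y$ is nonconstant, we may shift time so that $y(0)$ lies in a hyperplane $\Sigma\subset\hat P$ on which one coordinate has a fixed rational value. Up to relabelling, there are countably many possibilities for the data
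$$(\mathcal G,\ \hat{\mathcal G},\ \sigma,\ \iota,\ k,\ P_O,\ \Sigma).$$
Fix these data. Let $\phi^g$ and $\hat\phi^g$ be the flows of $g$ on $P$ and $\hat P$. On the open subset of $\mathcal F\times\Sigma\times(0,\infty)$ where they are defined, put
$$H(g,z,s)=\hat\phi^g_s(z)-\sigma z,\qquad M(g,z,s)=D\phi^g_{ks}(\iota z)|_{P_O}.$$
The variables $(z,s)$ and the values of $H$ have the same dimension.

Let $\chi_M$ be the characteristic polynomial of $M$. Let $\lambda_i$ be the roots of the monic real polynomial $(\chi_M(X)-\chi_M(1))/(X-1)$, and put
$$R(g,z,s)=\prod_{i,j}(1-\lambda_i\lambda_j).$$
This is a polynomial in the entries of $M$. We check the hypotheses of Lemma 2 at $(f,y(0),\omega)$.

*The point is a common zero.* We have $H=0$, and $1$ is an eigenvalue of $M$. The multipliers of $x$ on $P/P_O$ come from the hyperbolic equilibrium of the steady subnetwork, so they lie off the unit circle. As $x$ is nonhyperbolic, some $\lambda_i$ has modulus one. Its conjugate is also a root, so $R=0$.

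*Condition (a).* The derivative of $H$ with respect to $g$ is the map of Lemma 6, which is onto.

*Condition (b).* Take $p$ from Lemma 7. Then $H(f+\varepsilon p,y(0),\omega)=0$ for every real $\varepsilon$. Along this line the variational equation has coefficient matrix $Df(x(t))+\varepsilon Dp(x(t))$. So $M$ and $R$ are entire functions of $\varepsilon$. At $\varepsilon=1$ all $|\lambda_i|<1$, so $R\ne0$. Hence $R$ has finite order of vanishing at $\varepsilon=0$.

Lemma 2, and a countable union over the data, prove (b).

**(c)** Let $f$ be tame and satisfy (b). Lemma 5 gives $\theta=j/k$ for some integer $j$.

The solution $y$ is rooted at the node $x_r$. Indeed, the upstream set of an oscillating node $S_{i\omega}x_e$ is $S_{i\omega}W(e)$, which contains $W(r)$. So $y$ is hyperbolic by (b), and its minimal period is $T$.

After a small perturbation, $y$ has a continuation $\tilde y$ with minimal period $\tilde T$ near $T$. The solution $\sigma\tilde y$ continues the same orbit. Local uniqueness gives $\sigma\tilde y=S_{\tilde\omega}\tilde y$ with $\tilde\omega$ near $\omega$. Since $\sigma^k=I$, we have $k\tilde\omega=\tilde T$.

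The continuation of $x$ is $\tilde x=\iota\tilde y$. From $x_d=S_{j\omega}x_c$ we obtain
$$\tilde x_d=(\sigma^j\tilde y)_{x_c}=S_{j\tilde\omega}\tilde x_c=S_{\theta\tilde T}\tilde x_c.\qquad\blacksquare$$

## 7. Proof of Theorem C

### 7.1 Networks without twins

Let $f$ be tame and satisfy Theorem B(b). Suppose it has a non-rooted solution $x$ of period $T$ on $\mathcal G$. We show that such $f$ form a negligible set.

Take $A_1,A_2$ as in the proof of B(a). Let $U_i$ be the closed set of nodes upstream of $A_i$. By (T2), the restriction $x^i=x_{U_i}$ oscillates exactly on $A_i$. It is rooted, and hence hyperbolic.

**Claim.** There is no relation $x_c=S_\theta x_d$ with $c\in A_1$ and $d\in A_2$.

Suppose there is one. On the network $U_1\cup U_2$, all nodes outside $A_1\cup A_2$ are steady. Replacing $x^2$ by $S_\theta x^2$ therefore gives another solution on this network, in which $c$ and $d$ are synchronous. Its synchrony colouring is balanced. Giving every other node of $\mathcal G$ its own colour extends this to a balanced colouring of $\mathcal G$.

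By balance, the same colours occur upstream of $c$ and of $d$. The oscillating ones are exactly the colours of $A_1$, and also exactly those of $A_2$. No other node uses them. Their waveforms form a nonconstant periodic solution of an autonomous ODE, so their total dimension is at least two. Thus $A_1,A_2$ are twins. This contradiction proves the claim.

Apply Section 5 to $x^1$. By the claim and Lemma 4, we can choose $t_0$ so that no centre $\gamma(t_0)$, with $\gamma\in\mathcal K^*$, belongs to any view along $x^2$. The union of those views is compact, so we can choose the balls $B_\gamma$ to miss it.

Take $F_w(t,v_0)=\dot w(t)$ in (6). Then
$$p(x^1(t))=\bar\eta(t)\,\dot x^1(t),\qquad p(x^2(t))=0,$$
where $\bar\eta$ is the $\omega$-periodic extension of $\eta$. For small $\varepsilon$, both curves remain periodic orbits of $f+\varepsilon p$. They have the periods, not necessarily minimal,
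$$s_1(\varepsilon)=\int_0^T\frac{dt}{1+\varepsilon\bar\eta(t)},\qquad s_2(\varepsilon)=T.$$
Note that $s_1'(0)<0$.

For $i=1,2$, choose a rational coordinate hyperplane $\Sigma_i$ that the orbit of $x^i$ crosses transversally at some point. Using the flows on the networks $U_i$, put
$$H(g,z_1,s_1,z_2,s_2)=\big(\phi^g_{s_i}(z_i)-z_i\big)_{i=1,2},\qquad R=s_1-s_2,\qquad z_i\in\Sigma_i.$$
Both vanish when $g=f$, $s_1=s_2=T$, and the $z_i$ are the crossing points. Hyperbolicity and transversality make the derivative of $H$ in $(z_1,s_1,z_2,s_2)$ invertible there. The family just constructed verifies condition (b) of Lemma 2.

There are countably many choices of $U_i$ and $\Sigma_i$, so these $f$ form a negligible set. For typical $f$, every periodic solution is therefore rooted, and hence hyperbolic.

### 7.2 Networks with twins

Let $\bowtie$ exhibit $A_1,A_2$ as twins, and put $A=A_1\cup A_2$. Fix $z\in\Delta^\circ$. Use coordinates $u_\kappa$ on $\Delta$, one for each colour $\kappa$, centred at $z$. Say that $\kappa'$ *feeds* $\kappa$ if a node of colour $\kappa$ has an input of colour $\kappa'$. By balance, every node of colour $\kappa$ then does.

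Let $G$ be any smooth vector field on $\Delta$ whose $\kappa$-component depends only on the colours feeding $\kappa$. Then $G$ agrees with an admissible field on a neighbourhood of $z$ in $\Delta$, and this neighbourhood does not depend on $G$.

To see this, choose a node $c$ of each colour $\kappa$. For $v$ near $L_cz$, evaluate $G_\kappa$ with each colour $\kappa'$ given the average of those $v_i$ for which $c_i$ has colour $\kappa'$. This function is invariant under the stabiliser of $L_cz$, because $z\in\Delta^\circ$. Cut it off radially and extend it by $\Gamma_{\tau(c)}$-invariance. Different colours have different views at $z$, so these definitions do not conflict.

We now choose $G$ with a small hyperbolic limit cycle in the colours of $A$. If one of these colours has dimension at least two, put such a cycle in its coordinates.

Otherwise $A$ has at least two colours, all one-dimensional. The feeding relation on them is strongly connected, so it contains a simple cycle of some length $l\ge2$. On the colours of that cycle take
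$$\dot u_1=\alpha u_1-u_l-u_1^3,\qquad \dot u_i=\alpha u_i+u_{i-1}-u_i^3\quad(2\le i\le l).$$
The linear part is a normal matrix, with simple eigenvalues $\alpha+\zeta$ where $\zeta^l=-1$. At $\alpha=-\cos(\pi/l)$, one conjugate pair crosses the imaginary axis, while the other eigenvalues have negative real part.

There are no quadratic terms. By normality, the first Lyapunov coefficient is a positive multiple of $-\sum_i|\xi_i|^4$, where $\xi$ is a critical eigenvector. It is negative, so the Hopf theorem gives arbitrarily small hyperbolic limit cycles [9, Chapters 3 and 5].

In either case, put $\dot u_\kappa=-u_\kappa$ for all remaining colours. Let $f$ be the resulting admissible map.

Every $g$ that is $C^1$-close to $f$ has a nearby periodic solution $x$ in $\Delta$. It oscillates in some colour of $A$, and hence in both $A_1$ and $A_2$.

Let $U$ be the set of nodes upstream of $A$ but outside $A$. It is closed, because $A_1$ and $A_2$ are components and neither is upstream of the other. The colours of $U$ satisfy an autonomous system that is $C^1$-close to $\dot u=-u$ near $0$. Such a system contracts distances, so $x_U$ is constant.

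A root of $x$ would be upstream of both $A_1$ and $A_2$, and so would lie in $U$. Thus $x$ is not rooted. By Theorem B(a) it is nonhyperbolic. ∎

## 8. The $C^r$ topologies

The conclusions of Theorem B(b), and of the first part of Theorem C, also hold on residual sets of admissible $C^r$ maps. This is true for $1\le r\le\infty$, in the compact-open or the Whitney topology.

Consider Theorem C. Let $E_j$ be the set of maps having, in the closed ball of radius $j$ in $P$, one of the following:

- a nonhyperbolic equilibrium;
- a solution with a period in $[1,j]$ and $\max|\dot x|\ge1/j$, whose monodromy has at least two eigenvalues on the unit circle, counted with multiplicity.

The union of the $E_j$ is the exceptional set. Each $E_j$ is closed, by compactness and continuous dependence.

Its complement is dense. Approximate a given map on a large ball by a smooth admissible map, and then by a typical one. Cut off the difference radially, outside the range of $L_c$ on the ball of radius $j+1$. The resulting map is close to the given one and lies outside $E_j$.

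For Theorem B(b), add to the second alternative the closed condition that, for some node $c$, we have $\max|\dot x_c|\ge1/j$ and every node not downstream of $c$ is steady. The same argument applies.
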